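\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ideal}{\mathfrak i}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\K}{\mathcal K}
\newcommand{\Kg}{\mathcal K(\mathfrak g)}
\newcommand{\LC}{\nabla^g}
\newcommand{\Nh}{\hat\nabla}
\newcommand{\Nt}{\tilde\nabla}
\newcommand{\Rh}{\hat R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Parallel torsion without Berger's list]{Parallel torsion and
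irreducible holonomy\\ without Berger's list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cleyton and Swann classified the Riemannian manifolds that carry a metric
connection with parallel torsion and irreducible holonomy. Their proof
rests on an examination of the representations in the lists of Berger and
Cartan. We give a short proof that uses neither list. Groups that are not
transitive on the unit sphere are handled by linear algebra, which includes
a one-page proof of Simons' holonomy theorem. For transitive groups, a
degree, an Euler class and a Pfaffian leave only the dimensions $3$, $6$
and~$7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many Riemannian geometries come with a preferred metric connection whose
torsion is non-zero but parallel. Naturally reductive spaces, nearly
K\"ahler manifolds and manifolds of weak holonomy $G_2$ are examples.
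Cleyton and Swann \cite[Theorem~5.14]{CS} showed that there are few
possibilities when the holonomy of such a connection is irreducible: the
manifold is locally an isotropy irreducible space or a symmetric space of
group type, or it has weak holonomy $\SU(3)$ or $G_2$. The result underlies
later work on reducible holonomy~\cite{CMS} and on Hermitian
connections~\cite{Ni}.

Their proof turns on the space $\Kg$ of algebraic curvature tensors with
values in the holonomy algebra $\g$. If $\Kg$ vanishes, the manifold is
locally homogeneous. If it does not, an analysis of Berger algebras shows
that, with one family of exceptions, $\g$ is a Riemannian holonomy algebra.
Berger's list~\cite{Berger} and Cartan's list of symmetric spaces are then
brought in, together with a table of the modules $\Kg$, and each entry is
inspected for invariant three-tensors.

Here we keep the first step and replace all the others by two direct
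arguments, according to whether or not the group is transitive on the unit
sphere. No Berger algebra is computed, no tensor product is decomposed and
no holonomy theorem is quoted. The list of groups transitive on spheres is
not needed either. The only classification we use is Hurwitz's theorem that
cross products live in dimensions $3$ and~$7$. As in \cite{CS}, the torsion
is not assumed skew-symmetric and the metric is not assumed complete.

The statement printed in \cite{CS} needs amending. Moroianu and Schwahn
\cite[\S4]{MS} observed that it omits three-manifolds and a flat case, and
we prove it with these included. Moreover, if irreducibility is asked only
of a disconnected holonomy group, rather than of its Lie algebra, then local
products must be allowed. We treat that situation too, and give examples
showing that all three amendments are forced.

Section~\ref{sec:2} fixes notation. Section~\ref{sec:3} shows that for a
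non-transitive group with $\Kg\ne\{0\}$, invariant torsion takes its values
in $\g$. Section~\ref{sec:4} finds the invariant torsion tensors of
transitive groups. The classification, Theorem~\ref{thm:main}, follows in
Section~\ref{sec:5}. In Section~\ref{sec:6} we deduce the companion theorem
of \cite{CS} on invariant intrinsic torsion.

Several ideas are borrowed. Proposition~\ref{prop:simons} is a theorem of
Simons~\cite{Simons}, whose proof is an induction on dimension;
Olmos~\cite{Olmos1,Olmos2} gave proofs by normal holonomy. From Simons we
take the ideal attached to a curvature-invariant subspace, and from Olmos
the use of normal spaces and shape operators of orbits. The shortcut is
Lemma~\ref{lem:ideal}, which removes the need for both induction and normal
holonomy, and which we have not seen elsewhere.
Proposition~\ref{prop:trans} is close to the more general classification of
generalised cross products by Barberis, Moroianu and
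Semmelmann~\cite[\S2]{BMS}. The odd-dimensional argument is theirs, as is
the idea of studying the kernels of the contractions of the three-form. In
even dimensions we use the centre of the group to replace their two longer
arguments. The homogeneous case follows \cite{CS}, and letting the group be
larger than the holonomy follows \cite{MS}.

\section{Metric Connections and their Curvature}
\label{sec:2}

Let $(M^n,g)$ be a connected Riemannian manifold, $n\geqslant2$, and let
$\Nh$ be a metric connection. The tensor $\eta=\LC-\Nh$ and the usual
torsion $\hat T(x,y)=\eta_yx-\eta_xy$ determine each other, and we call
$\eta$ the torsion as well. We assume that $\Nh\eta=0$. On a fixed tangent
space $V$, we regard $\eta$ as a linear map $V\to\so(V)$ and put
$\eta(x,y,z)=\ip{\eta_xy}z$.

Throughout, $G$ is a closed subgroup of $\mathrm O(V)$ that contains the
holonomy group of $\Nh$ and fixes $\eta$. Its identity component is $G_0$
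and its Lie algebra is $\g$. The closure of the holonomy group will always
do. If the holonomy algebra is irreducible, then on the universal cover the
holonomy group is already closed \cite[vol.~I, Appendix~5]{KN}.

Parallel transport identifies each tangent space with $V$ up to an element
of $G$, and $G$-invariant tensors on $V$ extend to $\Nh$-parallel fields.
Invariance of $\eta$ gives
\begin{equation}\label{eq:inv}
  [A,\eta_x]=\eta_{Ax}\qquad(A\in\g).
\end{equation}
The curvature $\Rh$ of $\Nh$ has values in $\g$, and the Riemannian
curvature is
\begin{equation}\label{eq:curv}
  R^g(x,y)=\Rh(x,y)+[\eta_x,\eta_y]-\eta_{\eta_xy-\eta_yx}.
\end{equation}

\begin{definition}
The space $\Kg$ of \emph{algebraic curvature tensors with values in $\g$}
consists of the linear maps $R\colon\Lambda^2V\to\g$ satisfying the Bianchi
identity $R(x,y)z+R(y,z)x+R(z,x)y=0$.
\end{definition}

For such a tensor, $R(x,y,z,w)=\ip{R(x,y)z}w$ equals $R(z,w,x,y)$, and
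$R=0$ if $R(x,v)v=0$ for all $x$ and $v$. Identify $\Lambda^2V$ with
$\so(V)$ by $(u\wedge v)x=\ip uxv-\ip vxu$, with the inner product
$\ip A{u\wedge v}=\ip{Au}v$. Then $R$ is a symmetric endomorphism of
$\so(V)$ with image in $\g$. Thus
\begin{equation}\label{eq:diag}
  R(x,y)=\sum_i r_i\ip{A_ix}yA_i
\end{equation}
for an orthonormal basis $(A_i)$ of $\g$ with $R(A_i)=r_iA_i$. The algebra
$\g$ acts on $\Kg$ by
\begin{equation}\label{eq:act}
  (A.R)(x,y)=[A,R(x,y)]-R(Ax,y)-R(x,Ay).
\end{equation}
We shall twice use the fact that an ideal of $\g$ commutes with its
orthogonal complement.

\begin{lemma}\label{lem:adj}
Suppose that $G$ is irreducible, $\eta\ne0$ and $\eta(V)\subset\g$. Then
$[x,y]:=\eta_xy$ is a Lie bracket on $V$, the map $\eta\colon V\to\g$ is an
isomorphism of Lie algebras, and $R_0(x,y)z=[[x,y],z]$ is a non-zero element
of $\Kg$.
\end{lemma}

\begin{proof}
The kernel of $\eta$ is $G$-invariant, so $\eta$ is injective. By
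\eqref{eq:inv} its image is an ideal. An element $A\in\g$ orthogonal to this
ideal has $\eta_{Ax}=[A,\eta_x]=0$ for all $x$, so $A=0$. Thus $\eta$ is
bijective, and $[\eta_x,\eta_y]=\eta_{\eta_xy}$ says that it carries the
bracket of $V$ to that of $\g$. Finally $R_0(x,y)=\eta_{[x,y]}$ is not
identically zero, and its Bianchi identity is the Jacobi identity.
\end{proof}

\section{Curvature Tensors of Non-transitive Groups}
\label{sec:3}

\subsection{Normal Spaces}

For $a\in V$, let $N_a=(\g a)^\perp$ be the normal space to the orbit
of~$a$. Note that $a\in N_a$, and that $x\in N_a$ if and only if $a\in N_x$.

\begin{lemma}\label{lem:normal}
If $R\in\Kg$ and $x,y\in N_a$, then
\[
  R(a,x)=0,\qquad R(x,y)a=0,\qquad R(x,y)N_a\subset N_a.
\]
\end{lemma}

\begin{proof}
The first statement is clear from \eqref{eq:diag}, and the Bianchi identity
then gives the second. An element of $\g$ that kills $a$ preserves $\g a$,
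and hence $N_a$.
\end{proof}

By the symmetries of a curvature tensor, the last statement says:
\begin{equation}\label{eq:three}
  \begin{gathered}
  \text{$R(\cdot,\cdot,\cdot,\cdot)$ vanishes when three arguments}\\
  \text{lie in $N_a$ and the other lies in $N_a^\perp$.}
  \end{gathered}
\end{equation}
Let $\K_a$ be the space of those $R\in\Kg$ that vanish when all four
arguments lie in $N_a$. By \eqref{eq:three}, such an $R$ vanishes as soon as
three arguments lie in $N_a$. Now
\begin{equation}\label{eq:four}
  (A.R)(x,y,z,w)=-R(Ax,y,z,w)-\dots-R(x,y,z,Aw),
\end{equation}
and each term on the right leaves three arguments unchanged. So $\K_a$ is a
$\g$-submodule of $\Kg$.

\begin{lemma}\label{lem:ideal}
If $\g$ is irreducible and $a\ne0$, then $\g.\Kg\subset\K_a$.
\end{lemma}

\begin{proof}
Let $\ideal$ be the kernel of the representation of $\g$ on $\Kg/\K_a$. It
is an ideal, and by \eqref{eq:three} and \eqref{eq:four} it contains every
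$A\in\g$ with $AN_a\subset N_a^\perp$. Each $R(a,u)$ is such an element,
because $R(a,u,x,y)=\ip{R(x,y)a}u=0$ for $x,y\in N_a$. Hence the subspace
\[
  \{\,b\in V: R(b,u)\in\ideal\text{ for all $R\in\Kg$ and $u\in V$}\,\}
\]
contains $a$. It is $\g$-invariant by \eqref{eq:act}, so it is all of $V$.

Thus $\Kg\subset S^2\ideal$. The orthogonal complement of $\ideal$ in $\g$
commutes with $\ideal$, so it annihilates $\Kg$ and is contained in
$\ideal$. Therefore $\ideal=\g$.
\end{proof}

\begin{proposition}[Simons]\label{prop:simons}
If $\g$ is irreducible and $G_0$ is not transitive on the unit sphere, then
$\g$ acts trivially on $\Kg$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ideal}, it is enough to show that a tensor $R$ lying in
$\K_a$ for every $a\ne0$ is zero. Fix $v\ne0$. We have $R(x,v)v=0$ whenever
$x$ and $v$ lie in a common $N_a$ with $a\ne0$, so it suffices to show that
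such vectors $x$ span $V$. Taking $a=v$ accounts for $N_v$, and it remains
to span $\g v$.

The orbit $G_0v$ is compact and is not a whole sphere, so it is not open in
its sphere. Hence there is a $w\in N_v$ independent of $v$. For $A,B\in\g$,
\[
  \ip{Aw}{Bv}-\ip{Bw}{Av}=-\ip w{[A,B]v}=0.
\]
So $(Av,Bv)\mapsto\ip{Aw}{Bv}$ is a well-defined symmetric bilinear form on
$\g v$. Diagonalising it gives a basis of $\g v$ in which each vector $x$
satisfies, for some real $\lambda$,
\[
  \ip{Aw}x=\lambda\ip{Av}x\qquad\text{for all $A\in\g$}.
\]
Then $a=w-\lambda v$ is non-zero and $x\in N_a$. Also $v\in N_a$, since
$a\in N_v$.
\end{proof}

\subsection{The Ricci Tensor}

The Ricci endomorphism of the tensor \eqref{eq:diag} is $S=\sum r_iA_i^2$.
We recall the standard Weitzenb\"ock identity on two-forms.

\begin{lemma}
For $R\in\Kg$ and $B\in\so(V)$,
\begin{equation}\label{eq:weitz}
  \sum r_i[A_i,[A_i,B]]=SB+BS+2R(B).
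\end{equation}
In particular,
\begin{equation}\label{eq:ric}
  \eta_{Sx}=S\eta_x+\eta_xS+2R(\eta_x).
\end{equation}
\end{lemma}

\begin{proof}
For $B=u\wedge v$, the Bianchi identity gives
\[
  \sum r_i\ip{A_iBA_ix}y=R(x,u,v,y)-R(x,v,u,y)=-R(u,v,x,y).
\]
So $\sum r_iA_iBA_i=-R(B)$ for all $B$, which is \eqref{eq:weitz}. For
\eqref{eq:ric}, take $B=\eta_x$ and use \eqref{eq:inv} twice.
\end{proof}

\begin{proposition}\label{prop:nontrans}
Suppose that $\g$ is irreducible, $G_0$ is not transitive on the unit sphere
and $\Kg\ne\{0\}$. Then $\Kg$ is spanned by one tensor, whose Ricci
endomorphism is a non-zero scalar, and $\eta(V)\subset\g$.
\end{proposition}

\begin{proof}
Any $R\in\Kg$ is $\g$-invariant by Proposition~\ref{prop:simons}, so $S$ is
a scalar $\rho$. Invariance also gives
$r_i[A_i,A_j]=R([A_i,A_j])=r_j[A_i,A_j]$. Putting $B=A_j$ in
\eqref{eq:weitz} and taking the inner product with $A_j$, we obtain
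\[
  r_j\Bigl(2+\sum_i|[A_i,A_j]|^2\Bigr)=-2\rho.
\]
So the linear function $R\mapsto\rho$ is injective on $\Kg$. For $R\ne0$,
equation \eqref{eq:ric} now reads $\eta_x=-2\rho^{-1}R(\eta_x)\in\g$.
\end{proof}

\section{Invariant Torsion of Transitive Groups}
\label{sec:4}

A \emph{cross product} on $V$ is a non-zero three-form $\varphi$ with
$|\varphi_xy|=|x\wedge y|$ for all $x,y$. By Hurwitz's theorem, any cross
product is isometric to that of the imaginary quaternions or of the
imaginary octonions~\cite{BG}.

\begin{proposition}\label{prop:trans}
Suppose that $G_0$ is transitive on the unit sphere and $\eta\ne0$. Then
$\eta$ is a three-form and either
\begin{enumerate}[\upshape (i)]
\item $n=3$ or $7$, and $\eta$ is a multiple of a cross product, or
\item $n=6$, and $\eta$ is the real part of a complex volume form for a
  $G_0$-invariant orthogonal complex structure $J$.
\end{enumerate}
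\end{proposition}

\begin{proof}
The vector field $x\mapsto\eta_xx$ on $S^{n-1}$ has constant length. If it
were non-zero, normalising it would give a self-map of $S^{n-1}$ homotopic
to the identity. But this map takes the same value at $x$ and $-x$, so its
degree is even. Hence $\eta$ is a three-form and $n\geqslant3$. The maps
$\eta_x$ with $|x|=1$ are conjugate to one another, and so are all non-zero.

\smallskip
\emph{Odd dimensions.} The eigenspaces of $\eta_x^2$ on $x^\perp$ split
$TS^{n-1}$ into orientable subbundles. A subbundle of rank strictly between
$0$ and $n-1$ has zero Euler class, whereas $TS^{n-1}$ does not. As the
Euler class is multiplicative, there is only one eigenvalue. So $\eta$ is a
multiple of a cross product, and (i) holds.

\smallskip
\emph{Even dimensions.} We claim that $G_0$ has non-trivial centre.
Otherwise its roots generate the characters of a maximal torus $T$. Among
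the weights of $V\otimes\mathbb C$, choose $\mu=\alpha_1+\dots+\alpha_k$ to
be a sum of as few roots as possible. If $\mu\ne0$, then
$\ip\mu{\alpha_i}>0$ for some $i$, so $\mu-\alpha_i$ is a weight,
contradicting the choice of $\mu$. Hence $T$ fixes a unit vector $x$. The
$T$-module $x^\perp=\g x$ is then a quotient of $\g/\mathfrak t$. It has no
zero weight, so its dimension $n-1$ is even, which proves the claim.

Let $z\ne1$ be central. Since $z$ fixes $\eta$, it is not $-1$. By Schur's
Lemma $z+z^{-1}$ is a scalar, so $z=\cos\theta+J\sin\theta$ with
$\sin\theta\ne0$ and $J$ an invariant orthogonal complex structure. On forms
of types $(2,1)$ and $(1,2)$, the element $z$ acts by $e^{\pm i\theta}\ne1$.
Therefore $\eta$ is the real part of an invariant complex three-form $\psi$
on $(V,J)=\mathbb C^m$. We must show that $m=3$.

The complex two-forms $\psi_x=\psi(x,\cdot,\cdot)$ with $x\ne0$ all have the
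same rank $2r>0$. Fix $x\ne0$ and put $K=\ker\psi_x$. For $y,y'\in K$ and
$A\in\g$,
\[
  \psi(Ax,y,y')=-\psi(x,Ay,y')-\psi(x,y,Ay')=0.
\]
Since $V=\mathbb Rx+\g x$, we get $\psi(\cdot,y,y')=0$. So for $y\in K$ the
form $\psi_y$ descends to the $2r$-dimensional space $V/K$, where it is
non-degenerate unless $y=0$. Its determinant is thus a complex polynomial on
$K$ vanishing only at the origin. This forces $K=\mathbb Cx$, and $m=2r+1$.

The exterior power $\psi_x^r$ is now a non-zero $(m-1)$-form annihilated by
$x$. Hence, for a fixed complex volume form $\nu$,
\[
  \psi_x^r=p(x)\,\nu(x,\cdot,\dots,\cdot),\qquad
  p(x)\ne0\text{ for }x\ne0.
\]
The functions $P_i=p(x)x_i$ are homogeneous polynomials of degree $r$, and
$x_2P_1=x_1P_2$ shows that $x_1$ divides $P_1$. So $p$ is a homogeneous
polynomial of degree $r-1$ with no zero on $\mathbb C^m\setminus\{0\}$. It
is therefore constant, giving $r=1$ and $m=3$.
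\end{proof}

\section{Manifolds with Parallel Torsion}
\label{sec:5}

\subsection{Homogeneous Spaces}

A Riemannian homogeneous space is \emph{isotropy irreducible} if its
isotropy group acts irreducibly on the tangent space. As in~\cite{Wolf}, it
is \emph{non-symmetric} if the Lie algebras of the transitive group and of
the isotropy group do not form a symmetric pair.

We need one standard fact \cite[vol.~I, Chapter~VI, Theorem~7.4]{KN}. For
two connections with parallel torsion and curvature, a linear isomorphism of
tangent spaces that matches these tensors is the differential of a local
affine isomorphism. If the connections are metric and the linear map is an
isometry, the local map is an isometry too.

\begin{proposition}\label{prop:homog}
Suppose that $G$ is irreducible, $\eta\ne0$ and $\Kg=\{0\}$. Then $(M,g)$ is
locally isometric to a non-symmetric isotropy irreducible homogeneous space
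with isotropy group $G$.
\end{proposition}

\begin{proof}
By \eqref{eq:curv}, the cyclic sum of $\Rh(x,y)z$ is determined by $\eta$.
As $\Kg=\{0\}$, this sum determines $\Rh$, which is therefore $G$-invariant
and parallel. By invariance and the Bianchi identities of $\Nh$, the
formulae
\[
  [A,x]=Ax,\qquad [x,y]=-\Rh(x,y)-\hat T(x,y)
\]
extend the bracket of $\g$ to a Lie bracket on $\h=\g\oplus V$; this is
Nomizu's construction~\cite{Nomizu}. Let $H$ be the simply connected group
of $\h$, and $L$ the connected subgroup corresponding to $\g$. The subspace
of $V$ killed by $\g$ is $G$-invariant, so either $\g=\{0\}$ or $\g$ is its
own normaliser in $\h$. In both cases $L$ is closed.

The canonical connection of $H/L$ preserves the invariant metric defined by
$V$, and has parallel torsion and curvature, equal to $\hat T$ and $\Rh$ at
the origin. So $(M,g,\Nh)$ is locally isomorphic to $H/L$. The group $G$
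acts on $\h$ by automorphisms, hence on $H/L$ by isometries fixing the
origin. Together with $H$, these generate a transitive group with Lie
algebra $\h$ and isotropy group $G$.

If $\h=\g\oplus\mathfrak p$ were a symmetric decomposition, its canonical
connection would be metric and torsion-free, so equal to $\LC$. Then $\LC$
and $\Nh$ would both come from connections on the principal bundle
$H\to H/L$, and their difference $\eta$ would have values in $\g$.
Lemma~\ref{lem:adj} would give $\Kg\ne\{0\}$, a contradiction.
\end{proof}

\subsection{Classification}

We use Gray's terminology~\cite{Gray} in the sense of \cite{CS}.
\emph{Weak holonomy $\SU(3)$} refers to a six-manifold with an almost
Hermitian structure $J$, possibly defined only on a double cover, such that
$(\LC_xJ)x=0$ and $\LC J\ne0$. \emph{Weak holonomy $G_2$} refers to a
seven-manifold with a cross product $\varphi$ such that
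$(\LC_x\varphi)_x=0$ and $\LC\varphi\ne0$.

\begin{theorem}[\cite{CS}, as amended in \cite{MS}]\label{thm:main}
Let $\Nh$ be a metric connection with parallel torsion on a connected
Riemannian manifold $(M^n,g)$. Suppose that its holonomy algebra, or more
generally $\g$, acts irreducibly. Then at least one of the following is
true:
\begin{enumerate}[\upshape (a)]
\item $(M,g)$ is locally isometric to a non-symmetric isotropy irreducible
  homogeneous space;
\item $\g$ is simple, $V$ is its adjoint representation, and $(M,g)$ is
  locally isometric to $(G_0\times G_0)/G_0$, to $G_0^{\mathbb C}/G_0$ or to
  the flat space $\g$;
\item $(M,g)$ has weak holonomy $\SU(3)$ or $G_2$;
\item the torsion is zero, so that $\Nh=\LC$ and its holonomy is the
  Riemannian holonomy;
\item $n=3$ and $\eta$ is a non-zero constant multiple of a Riemannian
  volume form.
\end{enumerate}
\end{theorem}

\begin{proof}
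Assume $\eta\ne0$. If $\Kg=\{0\}$, then (a) holds by
Proposition~\ref{prop:homog}. So assume $\Kg\ne\{0\}$.

Suppose first that $G_0$ is not transitive on the unit sphere. By
Proposition~\ref{prop:nontrans} and Lemma~\ref{lem:adj}, $V$ is the adjoint
representation and $\Kg=\mathbb RR_0$. As $V$ is irreducible, $\g$ is simple
and $n\geqslant3$. Since $\eta_x\in\g$, we have
$\LC_x\eta=\eta_x.\eta=0$, so $\LC R_0=0$. Also \eqref{eq:curv} shows that
$R^g\in\Kg$, so $R^g=fR_0$ for a function $f$. The Ricci endomorphism of
$R_0$ is a non-zero constant scalar, so $f$ is constant by the contracted
second Bianchi identity. Thus $M$ is locally symmetric with
$R^g(x,y)z=f[[x,y],z]$. This is the curvature of the three spaces in (b),
suitably scaled, for $f<0$, $f>0$ and $f=0$ respectively.

If $G_0$ is transitive, we apply Proposition~\ref{prop:trans}. For $n=3$ we
obtain (e). For $n=7$, the torsion is a constant multiple of a cross
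product, and
\[
  (\LC_x\eta)_y=[\eta_x,\eta_y]-\eta_{\eta_xy}.
\]
This vanishes for $y=x$. It is not identically zero, since the octonionic
cross product fails the Jacobi identity. So $M$ has weak holonomy $G_2$.

For $n=6$, the kernel of $\eta_x$ is spanned by $x$ and $Jx$ when $x\ne0$,
so $\eta$ determines $J$ up to sign. Hence $J$ is defined and $\Nh$-parallel
on $M$ or on a double cover. As $\eta_x$ anticommutes with $J$, we have
$\LC_xJ=[\eta_x,J]=-2J\eta_x$. This kills $x$ and is non-zero for $x\ne0$,
so $M$ has weak holonomy $\SU(3)$.
\end{proof}

\begin{example}\label{ex:extra}
The two cases added in \cite{MS} cannot be left out. On any oriented
Riemannian three-manifold, a constant multiple $\eta$ of the volume form is
parallel for $\LC-\eta$. For a large multiple, \eqref{eq:curv} shows that
the holonomy algebra is $\so(3)$. On a compact simple Lie algebra $\g$ with
its flat metric, $\eta=\ad$ is parallel for $\LC-\eta$, and
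$\Rh(x,y)=\ad_{[x,y]}$. So the holonomy algebra is $\g$.
\end{example}

\begin{remark}
Although it is not needed above, one can say more about (a). Wolf
\cite[Theorem~1.1 and \S17]{Wolf} showed that for a simply connected
non-symmetric space with irreducible connected isotropy, $\h$ is the full
algebra of Killing fields, except for $G_2/\SU(3)$ and
$\mathrm{Spin}(7)/G_2$; see also~\cite{OR}. These two spheres come under
(c). Apart from them, the metrics obtained in case (a) of the proof are
therefore not locally symmetric.
\end{remark}

\subsection{Disconnected Groups}

A disconnected group may be irreducible when its Lie algebra is not. This
case reduces to the previous one.

\begin{proposition}\label{prop:disc}
Suppose only that $G$ is irreducible, and let $\eta\ne0$. Then either
\textup{(a)} of Theorem~\ref{thm:main} holds, or $(M,g,\Nh)$ is locally a
product of one or more factors of equal dimension, each as in \textup{(b)},
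\textup{(c)} or \textup{(e)}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:homog} we may assume $\Kg\ne\{0\}$. Split $V$
orthogonally into irreducible $\g$-modules $V_j$, and let $\g_j$ be the
ideal $\g\cap\so(V_j)$. If $a\in V_i$ and $j\ne i$, then $V_j\subset N_a$.
Lemma~\ref{lem:normal} gives $R(V_i,V_j)=0$ and $R(V_j,V_j)V_i=0$ for
$R\in\Kg$, so $\Kg=\bigoplus\K(\g_j)$.

Say $\K(\g_1)\ne\{0\}$. As $\g_1$ acts non-trivially on $V_1$ alone, $V_1$
is an isotypic component of $V$. Its $G$-translates are then irreducible
isotypic components which span $V$, so $G$ permutes the $V_j$ transitively.
Hence $\K(\g_j)\ne\{0\}$ and $\g_jV_j=V_j$ for all $j$.

Invariance under $\g_j$ now makes $\eta$ vanish when one argument lies in
$V_j$ and the other two in $V_j^\perp$. So $\eta=\sum\eta^j$ with
$0\ne\eta^j\in V_j\otimes\so(V_j)$. Locally the $V_j$ define $\Nh$-parallel
distributions. These are preserved by each $\eta_x$, hence $\LC$-parallel,
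and the metric splits by the local de Rham theorem. The connection splits as
well, because $\LC_x\eta^j=\eta_x.\eta^j=0$ for $x\perp V_j$. The case
$\Kg\ne\{0\}$ of the proof of Theorem~\ref{thm:main} applies to each factor,
with the group $G_0|_{V_j}$.
\end{proof}

\begin{example}
Let $N$ be a three-manifold as in Example~\ref{ex:extra}, with non-constant
scalar curvature. Remove the diagonal from $N\times N$ and divide by the
involution exchanging the factors. The resulting six-manifold has parallel
torsion, and its holonomy group
$(\mathrm{SO}(3)\times\mathrm{SO}(3))\rtimes\mathbb Z_2$ is irreducible. It
satisfies none of (a)--(e), so products must be allowed in
Proposition~\ref{prop:disc}.
\end{example}

\section{Structures with Invariant Intrinsic Torsion}
\label{sec:6}

Now let $M$ carry a $G$-structure, for any closed subgroup $G$ of
$\mathrm O(V)$. There is a unique $G$-connection $\Nt=\LC-\xi$ with
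$\xi\in V\otimes\g^\perp$. The intrinsic torsion $\xi$ is called
\emph{invariant} if it takes its values in $W=(V\otimes\g^\perp)^G$. We
recover the second classification of \cite[\S6]{CS}, again with products
allowed for disconnected groups.

\begin{theorem}
Suppose that $G$ is irreducible and that $\xi$ is a non-zero invariant
three-form. Then $(M,g)$ is Einstein. It is either locally isometric to a
non-symmetric isotropy irreducible homogeneous space, or locally a product
of manifolds of weak holonomy $\SU(3)$ or $G_2$. If $\g$ is irreducible, the
product has a single factor.
\end{theorem}

\begin{proof}
We first repeat the argument of \cite{CS} that $\xi$ is parallel. Write
$R^g=\tilde R+E+Q$, where $\tilde R$ is the curvature of $\Nt$, the tensor
$Q$ is quadratic in $\xi$, and $E(x,y)=(\Nt_x\xi)_y-(\Nt_y\xi)_x$. The
tensor $E$ is orthogonal to $\tilde R$, as it has values in $\g^\perp$. It
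is orthogonal to $R^g$ by the Bianchi identity, as $\Nt_x\xi$ is a
three-form. It is orthogonal to the invariant tensor $Q$, as it lies in an
equivariant image of $V\otimes W$, which has no trivial summand. So $E=0$.
Then $\Nt\xi$ is symmetric in its first two arguments and skew in its last
three, hence zero.

Now apply Proposition~\ref{prop:disc} with $\eta=\xi$. On a factor $V_j$ of
type (b) or (e), each $\xi_x$ with $x\in V_j$ is the restriction to $V_j$ of
some $A\in\g$. This gives $|\xi_x|^2=\ip{\xi_x}A=0$, so such factors do not
occur.

Finally, at any point subtract from $R^g$ its average over $G$. By
\eqref{eq:curv} the result is some $R\in\Kg$. Since $R(\xi_x)=0$, equation
\eqref{eq:ric} becomes
\[
  \xi(Sx,y,z)=\xi(x,Sy,z)+\xi(x,y,Sz).
\]
Adding the same equation with $(x,y,z)$ replaced by $(y,z,x)$ gives
$\xi(x,y,Sz)=0$. As $z\mapsto\xi_z$ is injective, $S=0$. So the Ricci tensor
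of $g$ is $G$-invariant, and $g$ is Einstein.
\end{proof}

\end{document}
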